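\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Mat}{M}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Prop]{Definition}
\newtheorem{Exs}[Prop]{Examples}
\newtheorem{Rem}[Prop]{Remark}

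\begin{document}

\title{The function field of a tame bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every tame bimodule over every field we determine the endomorphism
ring of the generic module: its centre, its Brauer class, and its
dimension over the centre. Kussin's classification of the commutative
parameter curves is the case where this dimension is one. We also
compute the ghost group of every tame bimodule, and we show that the
largest multiplicity of a point is the square root of this dimension.
\end{abstract}

\maketitle

\section{Introduction}

A connected tame hereditary algebra has exactly one generic
module~\cite{ringel79}. Its endomorphism ring is the function (skew)
field $k(\XX)$ of the noncommutative curve $\XX$ which parametrizes the
tubes. It has finite dimension $s(\XX)^2$ over its
centre~\cite{bgl,cb}, and $s(\XX)$ is called the skewness. Since
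$k(\XX)$ depends only on the underlying tame bimodule
$M={}_{F_1}M_{F_2}$, one would like to read it off from $M$.

Kussin~\cite[Thm.~6.1]{kussin08} listed the tame bimodules with
$s(\XX)=1$. The function field is also known for non-simple
bimodules~\cite{ringel76,kussin09} and for certain towers of quadratic
extensions~\cite[Thm.~5.1]{kussin08}. Over perfect fields,
Kussin~\cite{kussin16} later expressed $s(\XX)$ by local invariants of a
tube. He also described the ghost group by the ramification points of
$\XX$, provided there is an efficient tubular shift. For
$(2,2)$-bimodules between function fields of curves over an
algebraically closed field, the centre and the skewness were found by
Rains~\cite[Sec.~3]{rains19}, \cite[Thm.~10.1]{rains25}.

Here we treat all tame bimodules. Let $k$ be the centre of $M$ and $K_i$
the centre of $F_i$. After classifying the bimodules by commutative data
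and Brauer classes, we obtain the following.
\begin{itemize}
\item We have
\[
 s(\XX)^2=\min_i\,[F_i:k]\cdot\max_i\,[K_i:k],
\]
except for one explicit family in characteristic two, where the right
hand side has to be divided by four (Theorem~\ref{thm:main}).
\item The centre and the Brauer class of $k(\XX)$ are determined in all
cases (Theorem~\ref{thm:main}). If $[K_1:k]=[K_2:k]$, the centre is the
function field of the conic with Brauer class
$\cores_{K_1/k}[F_1]-\cores_{K_2/k}[F_2]$. This lists the Brauer classes
which Burban~\cite{burban} calls exceptional.
\item The ghost group is computed from $M$ in all cases
(Theorem~\ref{thm:ghost}), and $s(\XX)$ is the maximum of the
multiplicities $e(x)$ (Corollary~\ref{cor:mult}). Both problems go back
to~\cite{kussin09}.
\end{itemize}
No separability is assumed, and no efficient tubular shift is needed.

Instead of computing an orbit algebra, we split $k(\XX)$ by the generic
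member of a family of bricks. That bricks give rise to Brauer classes is
familiar for quivers, see for instance~\cite{scavia}. The determinants
we use are Schofield's semi-invariants~\cite{schofield}; semi-invariants
and norms also occur in Rains's computation. A link between bimodules of
rank $(4,1)$ and Clifford algebras of conics appears, for noncommutative
surfaces, in~\cite{bpv}.

\section{Tame bimodules}

Let $F_1,F_2$ be finite dimensional division algebras over a field $k$,
and let $M$ be an $F_1$-$F_2$-bimodule on which $k$ acts centrally. We
assume that $M$ is tame, that is, $\dim{}_{F_1}M\cdot\dim M_{F_2}=4$.
The centres $K_i$ of the $F_i$ embed in $\End_k(M)$. Their intersection
is the \emph{centre} of $M$, and we always take it as the base field
$k$. Put
\[
 d_i^2=[F_i:K_i],\qquad n=\max_i\,[K_i:k],\qquad \kappa=\min_i\,[F_i:k].
\]
We fix a separable closure $\ell$ of $k$, with Galois group $\Gamma$. A
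field as a subscript denotes extension of scalars from $k$, and $\sim$
denotes Brauer equivalence.

\begin{Defi}
A \emph{tame triple} $(K_1,E,K_2)$ is a finite dimensional commutative
$k$-algebra $E$ with subfields $K_1,K_2$ such that $K_1\cap K_2=k$ and
$[E:K_1][E:K_2]=4$. It is \emph{balanced} if both degrees are two.
Otherwise it is \emph{quartic}; then $\{K_1,K_2\}=\{k,E\}$ and
$[E:k]=4$. A quartic triple is \emph{singular} if $E/k$ has no primitive
element, that is, if $\ch k=2$ and $E=k(\sqrt a,\sqrt b)$ with
$a,b\in k$.
\end{Defi}

\begin{Thm}\label{thm:structure}
\textnormal{(1)} Let $(K_1,E,K_2)$ be a tame triple, and let $F_i$ be
central division algebras over $K_i$ such that $F_1\otimes_{K_1}E$ and
$F_2\otimes_{K_2}E$ have the same class in $\Br(E)$. Up to isomorphism
there is a unique invertible $E$-central bimodule between these two
algebras. It is a tame $F_1$-$F_2$-bimodule with centre $k$.

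\textnormal{(2)} Every tame bimodule $M$ with centre $k$ arises in this
way. If $n>1$, then $E$ is the subalgebra of $\End_k(M)$ generated by
$K_1$ and $K_2$. If $n=1$, the bimodule endomorphisms of $M$ form a
quaternion algebra, possibly split, and any two-dimensional subalgebra
can serve as $E$.
\end{Thm}

\begin{proof}
(1) Existence is the meaning of Brauer equivalence, and uniqueness holds
because invertible $E$-modules are free. The bimodule has $k$-dimension
$d_1d_2[E:k]$, so it is tame. It is faithful over $E$, so its centre is
$K_1\cap K_2$.

(2) Let $E_0\subseteq\End_k(M)$ be generated by $K_1$ and $K_2$. Since
$K_{i,\ell}$ is a product of separably closed fields, we have
$F_{i,\ell}\simeq\Mat_{d_i}(K_{i,\ell})$. Hence
$M_\ell\simeq\Mat_{d_1\times d_2}(N)$ for a faithful $E_{0,\ell}$-module
$N$. As $M_\ell$ is free over $K_{i,\ell}$, so is $N$, say of rank
$\nu_i$. Tameness means $\nu_1\nu_2=4$.

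If $\nu_2=1$, then $E_0=K_2$, so $K_1=k$ and $[K_2:k]=4$. We put
$E=E_0$. The case $\nu_1=1$ is symmetric.

Let $\nu_1=\nu_2=2$, so that $[K_1:k]=[K_2:k]$. A commutative algebra of
$2\times2$ matrices over a field has dimension at most two. Hence
$[E_0:K_1]\le2$, and in case of equality we put $E=E_0$. Otherwise
$K_1=K_2=k$. Then the endomorphism ring of the bimodule is a form of
$\End_\ell(N)=\Mat_2(\ell)$, and we let $E$ be any two-dimensional
subalgebra of it.

A non-scalar $2\times2$ matrix has a cyclic vector, so in all cases $N$
is free of rank one over $E_\ell$. We may therefore identify
\begin{equation}\label{eq:split}
 F_{i,\ell}=\Mat_{d_i}(K_{i,\ell}),\qquad
 M_\ell=\Mat_{d_1\times d_2}(E_\ell).
\end{equation}
Invertibility can be checked over $\ell$, where it is now clear.
\end{proof}

We call $M$ balanced, quartic or singular if its triple is. Note that
a balanced bimodule can have dimension type $(1,4)$.

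\begin{Rem}\label{rem:list}
In a balanced triple with $n>1$, the algebra $E$ is two-dimensional over
$K=K_1$. This leaves three possibilities.
\begin{enumerate}
\item[(a)] $E=K\times K$ and $K_2=\{(a,\alpha(a))\mid a\in K\}$, where
$K/k$ is cyclic with generating automorphism $\alpha$.
\item[(b)] $E=K[\epsilon]/(\epsilon^2)$ and
$K_2=\{a+\delta(a)\epsilon\mid a\in K\}$, where $\delta$ is a derivation
with kernel $k$. Here $K/k$ is purely inseparable.
\item[(c)] $E$ is a field.
\end{enumerate}
\end{Rem}

\section{The function field}

Let $\Lambda=\left(\begin{smallmatrix}F_1&M\\0&F_2\end{smallmatrix}\right)$,
with diagonal idempotents $e_1,e_2$. Modules are right modules, and we
write $V_i=Ve_i$. Let $S_x$ ($x\in\XX$) be the simple regular modules and
$Q$ the generic module. Then $k(\XX)=\End(Q)$. We denote its centre by
$Z$ and put $s=s(\XX)$.

For any finite extension $K/k$ we have $\Br(K)=H^2(\Gamma,K_\ell^*)$. We
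write $\cores_{K/k}$ for the map $\Br(K)\to\Br(k)$ induced by the norm
$K_\ell^*\to\ell^*$. If $K/k$ is separable, this is the usual
corestriction. The following is our main result. Its proof is completed
in Section~\ref{sec:quartic}.

\begin{Thm}\label{thm:main}
Let $M$ be a tame bimodule with centre $k$. Then
\[
 s(\XX)^2=\begin{cases}
 \kappa n&\text{if $M$ is not singular},\\
 \kappa&\text{if $M$ is singular}.
 \end{cases}
\]
Moreover the following holds, where in the quartic cases $B$ denotes
that one of $F_1,F_2$ whose centre is $k$.
\begin{itemize}
\item[(i)] If $M$ is balanced, then $Z$ is the function field of a
Brauer--Severi curve over $k$ with class
\[
 \cores_{K_1/k}[F_1]-\cores_{K_2/k}[F_2].
\]
The Brauer class of $k(\XX)$ is given by the factor
set~\eqref{eq:factor}. In particular
$k(\XX)\otimes_kK_i\sim F_i\otimes_kZ$ for $i=1,2$.
\item[(ii)] If $M$ is quartic and $E=k(\theta)$, where
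$\theta^4+a_3\theta^3+a_2\theta^2+a_1\theta+a_0=0$ with $a_j\in k$, then
$Z=k(t)$ and $k(\XX)\sim B\otimes_kH_t$. Here $H_t$ is the quaternion
algebra over $k(t)$ of the conic
\begin{equation}\label{eq:pencil}
 X_2^2+a_3X_1X_2+a_2X_0X_2+a_1X_0X_1+a_0X_0^2=t\,(X_0X_2-X_1^2).
\end{equation}
\item[(iii)] If $M$ is singular and $E=k(\sqrt a,\sqrt b)$, then $Z$ is
the function field of the non-smooth conic $X_0^2+aX_1^2+bX_2^2=0$, and
$k(\XX)\sim B\otimes_kZ$.
\end{itemize}
\end{Thm}

We use two known results, both valid over any field. For the first
see~\cite{ringel79,cb} and the recent account~\cite[Sec.~4--5]{ahk}. For
the second see~\cite{cb} and~\cite[Sec.~7]{kussin16}.

\smallskip
(A) The universal localization $A$ of $\Lambda$ at all $S_x$ is a simple
artinian ring with simple module $Q$. Restriction identifies $\Mod A$
with the full subcategory of those $\Lambda$-modules $V$ for which
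$\Hom(S_x,V)=0=\Ext^1(S_x,V)$ for all $x$. The dimension $r_i$ of $Qe_i$
over $k(\XX)$ is the rank of $e_i\Lambda$, that is, minus its normalized
defect. Explicitly, $r_i^2=[F_i:k]/\kappa$.

\smallskip
(B) The field $Z$ is the function field of a regular projective curve
$C$ over $k$, and $[A:Z]$ is finite. The closed points of $C$ correspond
to the elements of $\XX$. The universal localization
$\Lambda_x\subseteq A$ at all $S_y$ with $y\ne x$ is a maximal order over
$\mathcal O_{C,x}$, with simple module $S_x$. The $\Lambda_x$ are the
stalks of a coherent sheaf of orders on $C$, and
$\bigcap_x\Lambda_x=\Lambda$.

\smallskip
In the language of~\cite{kussin16}, this sheaf is the endomorphism sheaf
of the tilting bundle defining $\Lambda$. It follows from (B) that almost
all $\Lambda_x$ are Azumaya algebras. It also follows that $k$ is
algebraically closed in $Z$, so that $Z_\ell$ is a field.

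\begin{Defi}
Let $\Omega/k$ be a field extension. A finite dimensional
$\Lambda_\Omega$-module $V$ is a \emph{splitting module} if
$\End_{\Lambda_\Omega}(V)=\Omega$ and the underlying $\Lambda$-module
lies in $\Mod A$.
\end{Defi}

This property is preserved and reflected by extensions of $\Omega$.

\begin{Lem}\label{lem:splitting}
Let $V$ be a splitting module over $\Omega$.
\begin{enumerate}
\item The field $Z$ acts on $V$ through an embedding
$\chi_V\colon Z\to\Omega$. The algebra $A\otimes_Z\Omega$ is split, with
simple module $V$. In particular $s=\min_i\dim_\Omega V_i$.
\item Let $V'$ be another splitting module over $\Omega$. Every non-zero
morphism $V\to V'$ is an isomorphism, and $V\simeq V'$ if and only if
$\chi_V=\chi_{V'}$.
\item Let $k'=k$, or let $k'=\ell\subseteq\Omega$. Let $f,f'\colon P'\to P$
be maps of finitely generated projective $\Lambda_{k'}$-modules such that
$\Hom(f',V)$ is invertible. Then the determinant of
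$\Hom(f',V)^{-1}\Hom(f,V)$ lies in $\chi_V(Z_{k'})$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\Mod A$ is full in $\Mod\Lambda$, the actions of $A$ and $\Omega$
commute. So $Z$ acts by $\Lambda_\Omega$-endomorphisms, that is, by
scalars. Now $V$ is a module with endomorphism ring $\Omega$ over the
central simple $\Omega$-algebra $A\otimes_Z\Omega$. Hence this algebra is
split and $V$ is simple. As $e_iAe_i$ has degree $r_is$, we get
$\dim_\Omega V_i=r_is$, and $\min_i r_i=1$. This proves (1).

Morphisms $V\to V'$ are $A\otimes_k\Omega$-linear, so (2) follows
from (1). In (3), the map $f'$ becomes invertible over the simple
artinian ring $A_{k'}$. The determinant is the image of the reduced norm
of $ff'^{-1}$, taken in the central simple $Z_{k'}$-algebra
$\End(P\otimes_{\Lambda_{k'}}A_{k'})$.
\end{proof}

\begin{Lem}\label{lem:family}
Let $(V_p)$ be an algebraic family of $\Lambda_\ell$-modules of fixed
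dimension, parametrized by a dense open subset $W$ of an affine space
over $\ell$. Assume that the $V_p$ with $p\in W(\ell)$ have endomorphism
ring $\ell$ and form infinitely many isomorphism classes. Then the
generic member is a splitting module over $\ell(W)$.
\end{Lem}

\begin{proof}
By semicontinuity the generic member has only scalar endomorphisms. Let
$S=S_x$, with projective resolution $0\to P'\xrightarrow{f}P\to S\to0$.
The algebra $\Lambda_\ell$ is hereditary, since the $F_{i,\ell}$ are
semisimple, and connected, since its centre is $\ell$. The
Auslander--Reiten translation fixes $S$, hence also $S_\ell$. Therefore
$\Lambda_\ell$ is tame and $S_\ell$ is regular.

Each Auslander--Reiten component of $\Lambda_\ell$ contains only finitely
many modules of a given dimension. So some $V_p$ lies in a tube which
contains no summand of $S_\ell$. Then $\Hom(f,V_p)$ is invertible. The
same follows for the generic member, which thus lies in $\Mod A$ by (A).
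\end{proof}

We write $\Lambda^0$ and $A^0$ for the algebras attached to the tame
bimodule ${}_{K_1}E_{K_2}$. An \emph{automorphism of the triple} is a
$k$-automorphism of $E$ which preserves $K_1$ and $K_2$. It acts on
$\Lambda^0$, and hence on $A^0$.

\begin{Lem}\label{lem:constant}
Let $B$ be a central simple $k$-algebra with $B\otimes_kK_i\sim F_i$ for
$i=1,2$. Let $e\in B\otimes_k\Lambda^0$ be the sum of a primitive
idempotent of $B\otimes_kK_1$ and one of $B\otimes_kK_2$. Then
\[
 \Lambda\simeq e(B\otimes_k\Lambda^0)e,\qquad
 A\simeq e(B\otimes_kA^0)e.
\]
In particular $Z$ is the centre of $A^0$. For every automorphism $\sigma$
of the triple there is an automorphism of $\Lambda$ which acts on $K_1$,
$K_2$ and $Z$ as $\sigma$ does.
\end{Lem}

\begin{proof}
The first isomorphism follows from the uniqueness in
Theorem~\ref{thm:structure}. The idempotent $e$ is full, so
$\Lambda\to e(B\otimes A^0)e$ is a ring epimorphism. Its target is simple
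artinian and of infinite dimension over $k$. The simple module of the
target is therefore the generic $\Lambda$-module, which gives the second
isomorphism. For the last claim, compose $1\otimes\sigma$ with
conjugation by a unit of $B\otimes(K_1\times K_2)$ so that $e$ is fixed.
\end{proof}

\section{The balanced case}\label{sec:balanced}

In this section $M$ is balanced, and we fix
identifications~\eqref{eq:split}. Let $\bE$ and $\bK_i$ be the unit
groups of $E$ and $K_i$, regarded as algebraic groups over $k$. They are
open subsets of affine spaces of dimensions $2n$ and $n$. We have
$\bK_1\cap\bK_2=\mathbb G_m$ as group schemes. Hence
\[
 \bH=\bK_1\bK_2\simeq(\bK_1\times\bK_2)/\mathbb G_m
\]
is a smooth connected closed subgroup of $\bE$ of codimension one. By
Hilbert's Theorem~90, $\bH(\Omega)=K_{1,\Omega}^*K_{2,\Omega}^*$ for every
field $\Omega\supseteq k$. The quotient $T=\bE/\bH$ is a smooth connected
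group of dimension one, and the projection $\pi\colon\bE\to T$ is smooth.

For a field $\Omega\supseteq\ell$ and $\xi\in E_\Omega^*$ we define a
$\Lambda_\Omega$-module $V_\xi$. Its components are the spaces of rows
$K_{1,\Omega}^{d_1}$ and $(E_\Omega/K_{2,\Omega})^{d_2}$. A matrix
$m\in M_\ell$ sends a row $v$ to the class of $vm\xi$.

\begin{Lem}\label{lem:modules}
We have
\[
 \Hom(V_\xi,V_\eta)=
 \{(a,b)\in K_{1,\Omega}\times K_{2,\Omega}\mid a\eta=b\xi\}.
\]
Thus $\End(V_\xi)=\Omega$, and $V_\xi\simeq V_\eta$ if and only if
$\pi(\xi)=\pi(\eta)$. If $\xi$ is the generic point of $\bE_\ell$, then
$V_\xi$ is a splitting module over $\ell(\bE)$. Consequently
$s=n\min(d_1,d_2)$, that is, $s^2=\kappa n$.
\end{Lem}

\begin{proof}
The module $E_\Omega/K_{2,\Omega}$ is free of rank one over
$K_{2,\Omega}$. So a morphism consists of multiplications by some
$a\in K_{1,\Omega}$ and $b\in K_{2,\Omega}$, subject to
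$(a\eta-b\xi)E_\Omega\subseteq K_{2,\Omega}$. Since $K_{2,\Omega}$ acts
faithfully on $E_\Omega/K_{2,\Omega}$, it contains no non-zero ideal of
$E_\Omega$. This gives the formula. The set $\pi(E_\ell^*)$ is dense in
$T$, hence infinite. Now apply Lemmas~\ref{lem:family}
and~\ref{lem:splitting}.
\end{proof}

From now on $\xi$ denotes the generic point, and $\chi=\chi_{V_\xi}$.
Using fixed $k$-bases, define a polynomial function $c$ on $E$ by
\[
 c(\eta)=\det\bigl(K_{1,\Omega}\to E_\Omega/K_{2,\Omega},\ v\mapsto v\eta\bigr)
 \qquad(\eta\in E_\Omega).
\]
It has coefficients in $k$. If $N_i$ denotes the norm of $K_i/k$, then
\begin{equation}\label{eq:semi}
 c(ab\eta)=N_1(a)N_2(b)\,c(\eta)\qquad
 (a\in K_{1,\Omega},\ b\in K_{2,\Omega}).
\end{equation}
Let $\Vv\subseteq\ell(\bE)$ be the $\ell$-span of the translates
$c_\eta=c(\eta\xi)$, where $\eta\in E_\ell^*$.

\begin{Prop}\label{prop:pencil}
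The space $\Vv$ has dimension two, and the quotient of two basis elements
generates $\ell(T)$ over $\ell$. Moreover $\chi(Z_\ell)=\ell(T)$.
\end{Prop}

\begin{proof}
We first show that the divisor of $c$ on $\bE$ is $\bH$. For $\eta=1$ the
linear map defining $c$ has kernel spanned by $1$ and cokernel
$E/(K_1+K_2)$. Hence $c(1)=0$, and the derivative of $c$ at $1$ is
non-zero in each direction outside $K_1+K_2$. By~\eqref{eq:semi}, $c$
vanishes to order one along $\bH$.

Conversely, let $\eta\in E_{\bar k}^*$ satisfy $c(\eta)=0$, where
$\bar k$ is an algebraic closure. Then $a\eta=b$ for some non-zero
$a\in K_{1,\bar k}$ and $b\in K_{2,\bar k}$. Over $\bar k(\bE)$ both $\xi$
and $\eta\xi$ are generic. So $(a,b)\colon V_\xi\to V_{\eta\xi}$ is a
non-zero morphism of splitting modules. It is an isomorphism by
Lemma~\ref{lem:splitting}(2), whence $\eta\in\bH(\bar k)$.

The field $\ell(T)$ has transcendence degree one and lies in a rational
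function field. By L\"uroth's theorem $\ell(T)=\ell(t)$, so $T_\ell$ is
open in the projective line. Choose $t$ to vanish at the neutral element,
and write $t=f_0/f_1$ with coprime polynomials on $E_\ell$. Since $\pi$ is
smooth, the divisor of $f_0$ on $\bE_\ell$ is $\bH_\ell$ as well. Thus
$c=\psi f_0$ for a unit $\psi$ on $\bE_\ell$. A unit on a smooth connected
group is a scalar multiple of a character~\cite{rosenlicht}.

Translation by $\eta\in E_\ell^*$ acts on $t$ by a fractional linear
transformation. Comparing fractions in lowest terms gives
$f_0(\eta\xi)\in\ell f_0+\ell f_1$. Hence
$\Vv\subseteq\psi\cdot(\ell f_0+\ell f_1)$. For $\eta\notin\bH(\ell)$ the
functions $c_\eta$ and $c_1$ have different zeros. So equality holds, and
$c_\eta/c_1$ generates $\ell(T)$.

Apply Lemma~\ref{lem:splitting}(3) to the two matrices in $M_\ell$ which
have $\eta$, respectively $1$, in position $(1,1)$ and zeros elsewhere.
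We view them as maps between the projective modules given by the first
diagonal matrix units of $F_{2,\ell}$ and $F_{1,\ell}$. This shows
$c_\eta/c_1\in\chi(Z_\ell)$, so $\ell(T)\subseteq\chi(Z_\ell)$.

On the other hand $V_{h\xi}\simeq V_\xi$ for $h\in\bH(\ell)$. By
Lemma~\ref{lem:splitting}(2), translation by $h$ fixes $\chi(Z_\ell)$
pointwise. As $\bH(\ell)$ is dense in the smooth group $\bH_\ell$, we get
$\chi(Z_\ell)\subseteq\ell(T)$.
\end{proof}

We identify $Z_\ell$ with $\ell(T)$ and descend to $k$. Write $g(-)$ for
the entrywise action of $g\in\Gamma$ on matrices. By the Skolem--Noether
theorem, the natural action of $g$ on $\Lambda_\ell$ has the form
\[
 x\mapsto\gamma_{i,g}\,g(x)\,\gamma_{i,g}^{-1}\quad(x\in F_{i,\ell}),\qquad
 m\mapsto u_g\,\gamma_{1,g}\,g(m)\,\gamma_{2,g}^{-1}\quad(m\in M_\ell).
\]
Here $\gamma_{i,g}\in\mathrm{GL}_{d_i}(K_{i,\ell})$ and $u_g\in E_\ell^*$
can be chosen locally constant in $g$. For a cochain $a$ put
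$\partial a(g,h)=a_g\,g(a_h)\,a_{gh}^{-1}$. Then
$\beta_i=\partial\gamma_i$ has values in $K_{i,\ell}^*$ and represents
$[F_i]$, see~\cite[Ch.~X]{serre}. Since the formula for $M_\ell$ is an
action, we have
\begin{equation}\label{eq:du}
 \partial u=\beta_2/\beta_1.
\end{equation}

\begin{Prop}\label{prop:balanced}
\textnormal{(1)} The curve $C$ is a Brauer--Severi curve with class
$\cores_{K_1/k}[F_1]-\cores_{K_2/k}[F_2]$.

\textnormal{(2)} Let $\Omega$ be a separable closure of $Z_\ell=\ell(T)$,
and let $\zeta\in E_\Omega^*$ lie over the generic point of $T$. There are
locally constant cochains $a_i$ on $\Gal(\Omega/Z)$, with values in
$K_{i,\Omega}^*$, such that $g(\zeta)=a_{1,g}^{-1}a_{2,g}u_g\zeta$. The
class of $k(\XX)$ in $\Br(Z)$ is represented by the $\Omega^*$-valued
factor set
\begin{equation}\label{eq:factor}
 \beta_1\cdot\partial a_1=\beta_2\cdot\partial a_2.
\end{equation}
Here $u$ and $\beta_i$ are inflated from $\Gamma$.
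\end{Prop}

\begin{proof}
We start with an observation. Let $\hat g$ be an automorphism of a field
$\Omega\supseteq\ell$ extending $g\in\Gamma$. Suppose that
$\eta\in E_\Omega^*$ satisfies $\hat g(\eta)=a_1^{-1}a_2u_g\eta$ with
$a_i\in K_{i,\Omega}^*$. Then the $\hat g$-semilinear bijection
\begin{equation}\label{eq:Phi}
 \Phi(v)=\hat g(v)\,(a_i\gamma_{i,g})^{-1}\qquad(v\in(V_\eta)_i)
\end{equation}
is $\Lambda$-linear. Indeed, it commutes with $F_1$ and $F_2$. For
$m\in M$ we have $m=u_g\gamma_{1,g}g(m)\gamma_{2,g}^{-1}$, so both
$\Phi(v\cdot m)$ and $\Phi(v)\cdot m$ are the class of
$\hat g(v)g(m)\gamma_{2,g}^{-1}a_1^{-1}u_g\eta$. If $V_\eta$ is a
splitting module, then $\Phi$ is even $A$-linear, by (A).

(1) Extend $g\in\Gamma$ to $\ell(\bE)$ by $\hat g(\xi)=u_g\xi$. By the
observation, $\hat g$ fixes $\chi(Z)$ pointwise. So it restricts to the
natural action of $g$ on $Z_\ell$. Since $c$ is defined over $k$, we have
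$\hat g(c_\eta)=c_{g(\eta)u_g}$. Thus $\hat g$ acts semilinearly on
$\Vv$. By~\eqref{eq:semi} and~\eqref{eq:du},
\[
 \hat g\,\hat h=\frac{N_2(\beta_2(g,h))}{N_1(\beta_1(g,h))}\;\widehat{gh}
 \qquad\text{on }\Vv.
\]
By Proposition~\ref{prop:pencil}, $Z$ is the function field of the form of
$\mathbb P(\Vv)$ defined by these maps. Up to sign, its Brauer class is
given by the displayed factor. The sign does not matter, because the
class of a conic has order at most two.

(2) The point $\zeta$ exists since $\pi$ is smooth and surjective. Over a
common extension of $\Omega$ and $\ell(\bE)$ over $\ell(T)$ we have
$V_\zeta\simeq V_\xi$. So $V_\zeta$ is a splitting module, and
$\chi_{V_\zeta}$ is the inclusion. The Galois action found in (1) gives
$\pi(g(\zeta))=\pi(u_g\zeta)$ for $g\in\Gal(\Omega/Z)$. This yields the
cochains $a_i$.

The maps~\eqref{eq:Phi} commute with $A$. Therefore $e_iAe_i$ is the form
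of the matrix algebra acting on $(V_\zeta)_i$ which is defined by the
cochain $a_i\gamma_i$. Its class is
$\partial(a_i\gamma_i)=\beta_i\cdot\partial a_i$. The two factor sets
agree by~\eqref{eq:du}, so their values lie in
$K_{1,\Omega}^*\cap K_{2,\Omega}^*=\Omega^*$.
\end{proof}

\begin{Cor}\label{cor:constant}
We have $k(\XX)\otimes_kK_i\sim F_i\otimes_kZ$. If $C\simeq\mathbb P^1_k$,
then there is a central simple $k$-algebra $B$ with
$B\otimes_kK_i\sim F_i$ for $i=1,2$.
\end{Cor}

\begin{proof}
With values in $K_{i,\Omega}^*$, the factor set~\eqref{eq:factor} is
cohomologous to $\beta_i$. This is the first claim. If $k$ is finite,
take $B=k$. Otherwise choose a $k$-point $x$ of $C$ at which $\Lambda_x$
is Azumaya, and let $B$ be its fibre. The Brauer group of the discrete
valuation ring $\mathcal O_{C,x}\otimes_kK_i$ embeds in that of its
quotient field. So the first claim specializes to the second.
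\end{proof}

\begin{Exs}\label{exs}
(1) Let $\omega$ be a primitive third root of unity, and view
$\mathbb Q(\sqrt[3]2,\omega)$ as a bimodule over $\mathbb Q(\sqrt[3]2)$
and $\mathbb Q(\omega\sqrt[3]2)$. It has no efficient tubular
shift~\cite[Sec.~2]{kussin08}. We get $s=3$ and $Z=\mathbb Q(t)$.

(2) Let $F_2$ be the quaternion algebra $(-1,\sqrt2)$ over
$\mathbb Q(\sqrt2)$, let $F_1=\mathbb Q(\sqrt{-1})\subseteq F_2$, and let
$M=F_2$. Then $k=\mathbb Q$ and $\kappa=n=s=2$. The corestriction of
$F_2$ is $(-1,-2)\simeq(-1,-1)$. So $C$ is the conic
$X_0^2+X_1^2+X_2^2=0$.

(3) Let $E=\overline{\mathbb F}_2(u,x_1,\dots,x_r)$, and let $k$ be its
subfield of squares. Choose distinct
$\lambda_1,\dots,\lambda_r\in\overline{\mathbb F}_2$. Let $K_1$ be
generated over $k$ by the $x_j$, and $K_2$ by the $(u+\lambda_j)x_j$. The
squarefree monomials in the $x_j$ form a basis of $E$ over $k(u)$, and
comparing coefficients gives $K_1\cap K_2=k$. So the purely inseparable
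bimodule ${}_{K_1}E_{K_2}$ has $s=2^r$ and $Z=k(t)$.
\end{Exs}

\section{The quartic case}\label{sec:quartic}

Passing to the opposite algebra exchanges the two indices and replaces
the $F_i$ and $k(\XX)$ by their opposites. So we may assume $K_1=k$ and
$K_2=E$.

\begin{Prop}\label{prop:quartic}
Let $E=k(\theta)$ be as in Theorem~\ref{thm:main}\textnormal{(ii)}. Then
the function field of ${}_kE_E$ is the quaternion algebra $H_t$ over
$k(t)$.
\end{Prop}

\begin{proof}
A plane $P\subseteq E_\Omega$ defines a $\Lambda^0_\Omega$-module
$(P,E_\Omega)$. The morphisms between two such modules are the
$a\in E_\Omega$ with $aP\subseteq P'$. Consider the planes
\[
 P_{y,z}=\langle\theta-y,\ \theta^2-z\rangle.
\]
They form a dense open subset of the variety of planes in
$\langle1,\theta,\theta^2\rangle$. The plane $\langle1,\theta\rangle$ has
only scalar endomorphisms, so the same holds for general $P_{y,z}$.

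For $j=1,2$ let $\Delta_j$ be the determinant of the map
$P_{y,z}\oplus P_{y,z}\to E_\Omega$, $(v,w)\mapsto v+w\theta^j$. With
respect to the basis $1,\theta,\theta^2,\theta^3$ we find
\[
 \Delta_1=z-y^2,\qquad \Delta_2=z^2+a_3yz+a_2z+a_1y+a_0.
\]
The quotient $t=\Delta_2/\Delta_1$ is a non-constant isomorphism
invariant. By Lemma~\ref{lem:family}, the generic member $V$ is a
splitting module over $\Omega=k(y,z)$. Lemma~\ref{lem:splitting} gives
$s=2$ and $t\in\chi_V(Z)$.

Now $\Omega$ is the function field of the conic~\eqref{eq:pencil} over
$k(t)$. This conic is smooth, because the member $X_0X_2=X_1^2$ of the
pencil is smooth. So $k(t)$ is algebraically closed in $\Omega$, and
$\chi_V(Z)=k(t)$. Thus $k(\XX)$ is a quaternion division algebra over
$k(t)$ which is split by $\Omega$. The kernel of
$\Br(k(t))\to\Br(\Omega)$ is generated by the class of the
conic~\cite{amitsur}. Hence $k(\XX)\simeq H_t$.
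\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The balanced case is Lemma~\ref{lem:modules},
Proposition~\ref{prop:balanced} and Corollary~\ref{cor:constant}.

Let $M$ be quartic, and let $s^0$ be the skewness of ${}_kE_E$. If $M$ is
not singular, then $A^0\sim H_t$ and $s^0=2$ by
Proposition~\ref{prop:quartic}. If $M$ is singular, then
by~\cite[Thms.~5.1 and~6.1]{kussin08} the function field of ${}_kE_E$ is
the commutative field described in (iii), so $s^0=1$.

Lemma~\ref{lem:constant} applies with $B=F_1$ and gives the centre and
the Brauer class. It also shows that $e_1Ae_1$ and $e_2Ae_2$ have degrees
$d_1s^0$ and $2d_2s^0$. Hence
$s=s^0\min(d_1,2d_2)=s^0\sqrt\kappa$. Since $n=4$, this is the asserted
formula.
\end{proof}

\begin{Rem}
We have $s=1$ if and only if $\kappa=1$ and either $n=1$ or $M$ is
singular. The first alternative gives the Kronecker bimodule and the
quaternion skew fields over $k$. The second gives the purely inseparable
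biquadratic extensions. This is the list of~\cite[Thm.~6.1]{kussin08}.
\end{Rem}

\section{The ghost group}

All automorphisms in this section are $k$-linear. The group $\Aut(\XX)$
is the group $\Out(\Lambda)$ of outer automorphisms of $\Lambda$,
see~\cite[Sec.~5.1]{kussin09}. The \emph{ghost group} $\Gg$ is the
subgroup fixing each $S_x$ up to isomorphism.

\begin{Thm}\label{thm:ghost}
Let $M$ be a tame bimodule with centre $k$.
\begin{itemize}
\item[(i)] If $M$ is quartic, then
$\Gg\simeq\{\sigma\in\Aut(E/k)\mid\sigma^2=1\}$.
\item[(ii)] If $M$ is balanced and $E\simeq K_1\times K_1$, then $\Gg$ is
cyclic of order $n$.
\item[(iii)] Let $M$ be balanced and $E$ a field. If $n$ is even, at least
one of the $K_i$ is separable over $k$, and
$\cores_{K_1/k}[F_1]=\cores_{K_2/k}[F_2]$, then $\Gg$ has order two.
\end{itemize}
In all other cases $\Gg$ is trivial.
\end{Thm}

An automorphism $\phi$ of $\Lambda$ extends to $A$, and it permutes the
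orders $\Lambda_x$ as it permutes the modules $S_x$. If it fixes all
points of $C$, then $\phi(z)/z\in k^*$ for all $z\in Z^*$. Comparing $z$
and $z+1$ gives $\phi(z)=z$. So $\phi$ represents an element of $\Gg$ if
and only if it is the identity on $Z$. Let $V$ be any splitting module.
Its twist $V^\phi$ has $\chi_{V^\phi}=\chi_V\circ\phi$, and
Lemma~\ref{lem:splitting}(2) gives
\begin{equation}\label{eq:criterion}
 [\phi]\in\Gg\iff V^\phi\simeq V.
\end{equation}

Up to an inner automorphism, $\phi$ fixes $e_1$ and $e_2$. If $n>1$, it
then induces an automorphism $\sigma$ of the triple, which depends only on
$[\phi]$. If $\phi$ is trivial on $K_1$ and $K_2$, then by Skolem--Noether
$[\phi]$ is represented by a bimodule automorphism $w$ of $M$, and
$w\in E^*$. For $n=1$ we arrange the last condition by the choice of $E$.
The elements $w\in K_1^*K_2^*$ give inner automorphisms.

\begin{Lem}\label{lem:Sigma}
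Let $M$ be balanced. Then $E^*/K_1^*K_2^*$ acts faithfully on $C$. If
$n=1$, then $\Gg=1$. If $n>1$, then $\Gg$ embeds in the group $\Sigma$ of
those automorphisms of the triple which act trivially on $T$, and this
embedding is onto when $C\simeq\mathbb P^1_k$.
\end{Lem}

\begin{proof}
Up to an inner automorphism of $\Lambda_\ell$, the map $\phi$ is given by
$x\mapsto\sigma(x)$ on $F_{i,\ell}$ and by $m\mapsto w\sigma(m)$ on
$M_\ell$. Here $\sigma$ acts entrywise and $w\in E_\ell^*$. Applying
$\sigma^{-1}$ to rows gives $V_\xi^\phi\simeq V_{\sigma^{-1}(w\xi)}$.
By~\eqref{eq:criterion} and Lemma~\ref{lem:modules}, we have
$[\phi]\in\Gg$ if and only if $\pi(w\xi)=\pi(\sigma\xi)$ for the generic
point $\xi$. This means that $\pi(w)=1$ and that $\sigma$ acts trivially
on $T$.

For $w\in E^*$ the condition $\pi(w)=1$ says $w\in K_1^*K_2^*$. This
proves everything except surjectivity. Each $\sigma\in\Sigma$ defines an
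element of the ghost group of $\Lambda^0$, since there $w=1$. If
$C\simeq\mathbb P^1_k$, it can be transferred to $\Lambda$ by
Corollary~\ref{cor:constant} and Lemma~\ref{lem:constant}.
\end{proof}

The next proof relates ghosts to ramification, as in~\cite{kussin16}.

\begin{Lem}\label{lem:nonsplit}
If $M$ is balanced and $C\not\simeq\mathbb P^1_k$, then $\Gg=1$.
\end{Lem}

\begin{proof}
The field $k$ is infinite, so $E^*/K_1^*K_2^*$ is dense in $T$ and hence
infinite. This group acts faithfully on $C$. It preserves the finite
reduced subscheme of points where $\Lambda_x$ is not Azumaya, so some
non-trivial element acts trivially on that subscheme. The fixed scheme of
a non-trivial automorphism of a smooth conic has degree two. All closed
points of $C$ have even degree. Therefore $\Lambda_x$ is Azumaya except
possibly at one point $x_0$, which has degree two.

Let $[\phi]\in\Gg$. Then $\phi$ is conjugation by some $a\in A^*$ which
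normalizes every $\Lambda_x$. The two-sided fractional ideals of
$\Lambda_x$ are the powers of its radical
$\mathfrak P_x$~\cite[Sec.~18]{reiner}. Write
$a\Lambda_x=\mathfrak P_x^{j_x}$ and
$\mathfrak m_x\Lambda_x=\mathfrak P_x^{h_x}$, where $\mathfrak m_x$ is the
maximal ideal of $\mathcal O_{C,x}$. Put $\nu_x=j_x/h_x$. Then
$\nu_x\deg A$ is the order of $\Nrd(a)$ at $x$, and hence
\[
 \sum_x\nu_x\deg x=0.
\]
For $x\neq x_0$ we have $h_x=1$, so $\nu_x$ is an integer. Since all
degrees are even and $\deg x_0=2$, the number $\nu_{x_0}$ is an integer
too. Divisors of degree zero on a conic are principal, so $\sum\nu_xx$ is
the divisor of some $z\in Z^*$. Now $z^{-1}a$ is a unit of every
$\Lambda_x$, hence of $\Lambda$. Thus $\phi$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
Let $M$ be balanced. By the two lemmas it remains to compute $\Sigma$ for
$n>1$. We go through Remark~\ref{rem:list}.

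In case (a) the corestrictions agree, as one sees by projecting to the
first factor of $E$. The group $\bH$ is the kernel of the character
$(\xi_1,\xi_2)\mapsto N_{K/k}(\xi_1/\xi_2)$. An automorphism of the triple
which exchanges the two factors inverts this character. The others are
the maps $(\alpha^j,\alpha^j)$, and they preserve it. So $\Sigma$ is
cyclic of order $n$.

In case (b) the $K_i$ have no non-trivial $k$-automorphisms. They generate
$E$, so $\Sigma=1$.

In case (c) assume first that $E$ is separable over both $K_i$, with
involutions $\iota_1,\iota_2$. Then $E/k$ is Galois, with dihedral group
of order $2n$ generated by the $\iota_i$. Fix an embedding
$E\subseteq\ell$. Then $\bH_\ell$ is the kernel of the primitive character
$\prod_g g(\xi)^{\pm1}$, where the exponent is $+1$ exactly for
$g\in\langle\iota_1\iota_2\rangle$. These rotations preserve the
character, and the other elements invert it. An element preserves both
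$K_i$ if and only if it is central. Hence $\Sigma$ has order $\gcd(n,2)$.

If $E$ is inseparable over both $K_i$, then $\ch k=2$ and all squares of
$E$ lie in $K_1\cap K_2=k$. So neither $K_i$ is separable over $k$, and
$\Sigma=1$.

Finally, let $E/K_1$ be inseparable and $E/K_2$ separable with involution
$\iota$. The squares of $K_2$ lie in $k$. So $K_2/k$ is purely
inseparable, $E/k$ and $K_1/k$ have separable degree two, and
$\Aut(E/k)=\{1,\iota\}$. If $\iota$ preserves $K_1$, its fixed field in
$K_1$ is $k$. It follows that $\iota$ preserves $K_1$ if and only if
$n=2$, that is, if and only if $K_1/k$ is separable. In that case
$\xi\iota(\xi)\in\bK_2$ and $\xi^2\in\bK_1$ for every point $\xi$ of
$\bE$. Hence $\iota(\xi)/\xi\in\bH$ and $\iota\in\Sigma$. This settles the
balanced case.

Now let $M$ be quartic, with $K_1=k$. Since $E^*=K_2^*$,
Lemma~\ref{lem:constant} gives $\Out(\Lambda)\simeq\Aut(E/k)$ and allows
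us to assume $\Lambda=\Lambda^0$. Let $1\ne\sigma\in\Aut(E/k)$. Then $M$
is not singular, and $\sigma$ has order two or four. We
apply~\eqref{eq:criterion} to the generic plane $P=P_{y,z}$ over
$\Omega=k(y,z)$.

Let $\sigma$ have order two. As $E_\Omega$ is a field, we may replace $P$
by an isomorphic plane $\langle1,\eta\rangle$. The elements $1$,
$\eta+\sigma\eta$ and $\eta\cdot\sigma\eta$ lie in the fixed field of
$\sigma$, which is two-dimensional over $\Omega$. If
$\eta+\sigma\eta\in\Omega$, then $\sigma P=P$. Otherwise
$\eta\cdot\sigma\eta=p(\eta+\sigma\eta)+q$ with $p,q\in\Omega$. Then
$(\eta-p)(\sigma\eta-p)\in\Omega$, so multiplication by $\sigma\eta-p$
maps $P$ onto $\sigma P$. In both cases $\sigma\in\Gg$.

Let $\sigma$ have order four. Then $E_\ell=\ell^4$, and $\sigma$ permutes
the coordinates cyclically. Over $\ell(y,z)$ the coordinates restrict to
four points $(\theta_j-y:\theta_j^2-z)$ of the projective line of linear
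forms on $P$, where the $\theta_j$ are the conjugates of $\theta$. Their
cross ratio $\lambda$ is an isomorphism invariant. It is non-constant,
since no three of the points $(\theta_j,\theta_j^2)$ are collinear. A
$4$-cycle replaces $\lambda$ by $1-\lambda$, $1/\lambda$ or
$\lambda/(\lambda-1)$. Hence $\sigma\notin\Gg$.
\end{proof}

For instance, the ghost group is trivial in each of the
Examples~\ref{exs}. The bimodule ${}_{K_1}E_{K_2}$ formed from the triple
of the second example has a ghost of order two.

\section{Multiplicities and weights}

Let $L$ be an indecomposable projective $\Lambda$-module of rank one. The
\emph{multiplicity} of $x\in\XX$ is $e(x)=[\Hom(L,S_x):\End(S_x)]$.

\begin{Cor}\label{cor:mult}
For every tame bimodule we have $s(\XX)=\max_xe(x)$, and the maximum is
attained at infinitely many points.
\end{Cor}

\begin{proof}
Let $L=e_j\Lambda$. The order $e_j\Lambda_xe_j$ has rank $s^2$, and it maps
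onto $\Mat_{e(x)}(\End(S_x))$. This gives the known bound $e(x)\le s$.
Equality holds if the fibre of $\Lambda_x$ is a matrix algebra over the
residue field $k(x)$. For finite $k$ this is so at all Azumaya points. So
let $k$ be infinite, and fix $z\in Z\setminus k$.

Suppose that $M$ is not singular. By Sections~\ref{sec:balanced}
and~\ref{sec:quartic} there are a finite Galois extension $k'/k$ and an
embedding $Z\to k'(X_1,\dots,X_N)$ which splits $A$. It defines a morphism
from a dense open subset $W\subseteq\mathbb A^N_{k'}$ to $C$. After
shrinking $W$, the sheaf of orders pulls back to a matrix algebra. Let $h$
be the image of $z$, a non-constant rational function.

The tuples $(g(p))_{g\in\Gal(k'/k)}$ with $p\in k'^N$ are Zariski dense in
$(\mathbb A^N)^{[k':k]}$. So there is $p\in W(k')$ with
$g(h(p))\ne h(p)$ for all $g\ne1$, and $h(p)$ can be chosen outside any
given finite set. The image $x\in C$ of $p$ satisfies
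$k'=k(h(p))\subseteq k(x)\subseteq k'$. Hence the fibre at $x$ is split.

If $M$ is singular, the fibre at an Azumaya point $x$ is Brauer equivalent
to $B\otimes_kk(x)$. Let $k'/k$ be a finite separable splitting field of
$B$. Its primitive elements have infinitely many minimal polynomials $f$.
At each zero $x$ of $f(z)$, the field $k'$ embeds in $k(x)$.
\end{proof}

The formula for the skewness extends to all tame hereditary algebras.

\begin{Cor}
Let $\Lambda'$ be a connected tame hereditary algebra with centre $k$ and
generic module $Q$. Let $P_j$ be its indecomposable projective modules,
$\rho_j$ their ranks, and $D_j=\End(P_j)$. Put
\[
 \mu=\max_j\frac{[D_j:k]\,[Z(D_j):k]}{\rho_j^2},
\]
where $Z(D_j)$ is the centre of $D_j$. Then $\End(Q)$ has dimension $\mu$
over its centre, unless the underlying tame bimodule is singular. In that
case the dimension is $\mu/4$.
\end{Cor}

\begin{proof}
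Choose all simple regular modules but one from each tube. Their
perpendicular category is the module category of the underlying tame
bimodule $M$, and it has the same generic module~\cite{cb,gl}. The centre
of $M$ is $k$, both centres being the field of constants of $Z$. The two
indecomposable projective objects of this category map non-trivially to
$Q$, so they are preprojective over $\Lambda'$. Hence each has the same
rank and the same endomorphism ring as some $P_j$. By (A) we get
$\mu\ge\kappa n$.

Conversely, let $K$ be a maximal subfield of $D_j$, so that
$[K:k]^2=[D_j:k][Z(D_j):k]$. The algebra $K\otimes_kZ$ acts on
$\Hom(P_j,Q)$, which has dimension $\rho_j$ over $\End(Q)$. Thus one of its
residue fields embeds in a central simple $Z$-algebra of degree at most
$\rho_js$.

If $M$ is not singular, then $C$ is geometrically integral. So
$K\otimes_kZ$ is a field and $[K:k]\le\rho_js$. If $M$ is singular, then
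$Z$ is quadratic over a rational function field $k(z)$. The residue field
contains $K(z)$, so $[K:k]\le2\rho_js$. In both cases
Theorem~\ref{thm:main} gives $\mu\le\kappa n$. Hence $\mu=\kappa n$, and
the claim follows from the same theorem.
\end{proof}

\end{document}
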